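\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\sat}{\mathrm{sat}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sw}{Sw}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
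\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Con}[Thm]{Convention}
\numberwithin{equation}{section}

\title{A short proof of the semisimplicity and saturatedness of reductions
for $E$-rational compatible systems over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parindent0em
\parskip.3em
\maketitle

\begin{abstract}
Consider a semisimple $E$-rational compatible system on a normal variety over a
finite field, with connected geometric monodromy groups. B\"ockle, Gajda and
Petersen showed that for almost all places $\lambda$ of $E$ the integral model of
the geometric monodromy group defined by a stable lattice is semisimple, and that
its special fiber is the saturation of the residual geometric image. Their proof
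rests on the Langlands correspondence and on de Jong's conjecture.

We give a short proof that uses neither. Residual irreducibility is obtained by
reducing finitely many $L$-functions modulo $\lambda$ and counting poles.
Smoothness and saturatedness follow from a bound on degrees, and Jordan's theorem
on finite linear groups then identifies the special fiber.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a finite field $\kappa$ of characteristic $p$ and a normal, geometrically
connected $\kappa$-variety $X$. We write $\Pi=\pi_1(X)$ and
$\Delta=\pi_1(X_{\overline\kappa})$ for its arithmetic and geometric fundamental
groups. Let $E$ be a number field, and let
$(\rho_\lambda\colon\Pi\to\GL(V_\lambda))_\lambda$ be a semisimple $E$-rational
compatible system of dimension $n$, indexed by the finite places $\lambda\nmid p$
of $E$. The Zariski closure of $\rho_\lambda(\Delta)$ is denoted by
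$G^\geo_\lambda$.

A $\Delta$-stable $\CO_\lambda$-lattice $\Lambda_\lambda\subset V_\lambda$ gives
rise to two algebraic subgroups of $\GL_n$ over the residue field $k_\lambda$. One
is the special fiber $\CG^\geo_{k_\lambda}$ of the schematic closure
$\CG^\geo_\lambda$ of $G^\geo_\lambda$ in $\GL(\Lambda_\lambda)$. The other is the
saturation $\bar\rho_\lambda(\Delta)^\sat$, in the sense of Nori and Serre, of the
image of the representation $\bar\rho_\lambda$ of $\Delta$ on
$\Lambda_\lambda\otimes k_\lambda$. The main theorem of \cite{BGP} compares them,
and our purpose is to give a simpler proof of it.

\begin{Thm}[{\cite[Thm.~1.1]{BGP}}]\label{Thm-Main}
Assume that the groups $G^\geo_\lambda$ are connected. For all $\lambda$ outside a
finite set, and for every $\Delta$-stable lattice $\Lambda_\lambda$, one has:
\begin{enumerate}
\item $\CG^\geo_{k_\lambda}$ is a smooth saturated subgroup of
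$\GL_{n,k_\lambda}$;
\item $\bar\rho_\lambda(\Delta)^\sat$ is connected and semisimple, and its
conjugacy class does not depend on $\Lambda_\lambda$;
\item $\bar\rho_\lambda(\Delta)^\sat=\CG^\geo_{k_\lambda}$, and $\CG^\geo_\lambda$
is a semisimple group scheme over $\CO_\lambda$.
\end{enumerate}
\end{Thm}

For $E=\BQ$ and a set of primes of density one, this goes back to Larsen
\cite{Larsen}. Cadoret, Hui and Tamagawa \cite{CHT} treated almost all primes for
the cohomology of a smooth proper family, using Gabber's torsion-freeness theorem
and Nori's theory. The proof of the general case in \cite{BGP} lifts residual
representations by means of de Jong's conjecture \cite{Gaitsgory} and bounds the
number of lifts by the Langlands correspondence \cite{Lafforgue}. It passes from
irreducible to arbitrary systems through Chin's theorem \cite{Chin}.

We shall deduce Theorem~\ref{Thm-Main} by group theory from the following
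statement, for which no connectedness is needed.

\begin{Thm}\label{Thm-Irred}
Let $(W_\lambda)_\lambda$ be any semisimple $E$-rational compatible system on $X$.
For almost all $\lambda$, the distinct irreducible constituents of
$(W_\lambda\otimes\overline E_\lambda)|_\Delta$ have irreducible and pairwise
non-isomorphic reductions.
\end{Thm}

\begin{Cor}[{cf.~\cite[Cor.~1.2]{BGP}}]\label{Cor-Semisimple}
For almost all $\lambda$, the reductions of the $\Delta$-stable lattices of
$V_\lambda$ are semisimple representations of $\Delta$, all isomorphic to each
other.
\end{Cor}

Residual irreducibility is itself known. It was proved by Drinfeld
\cite[Prop.~E.10.1]{Drinfeld18} with the lifting method just described; see also
\cite[\S~6.3]{BGP}. Another approach to the lattices of a compatible system is
due to Cadoret \cite{Cadoret}, who adapts the proof of the main theorem of
\cite{WeilII} to ultraproducts of finite fields. Our argument needs no automorphic
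forms, no deformation rings and no new theory of weights. Its only deep input is
\cite{WeilII}, for ordinary $\ell$-adic sheaves.

Here is the idea. For a system $U$ of weight zero on an affine curve, the
multiplicity of the trivial representation in $U_\lambda$ is the order of the pole
of $L(U,t)$ at $t=1/\#\kappa$. This order survives reduction modulo almost all
$\lambda$. If the reduction acquires an extra trivial constituent, the extra pole
must therefore be cancelled by a zero of $L(\tau,t)$ for another constituent
$\tau$. Class field theory excludes $\dim\tau=1$. If $\dim\tau\ge2$, then $\tau$
outnumbers the trivial representation in the reduction of $\Sym^r(U\oplus U)$ for
some $r$ bounded independently of $\lambda$. So $\lambda$ divides the leading
coefficient at $1/\#\kappa$ of one of finitely many fixed $L$-functions.

This is a mod $\lambda$ relative of the Hadamard--de la Vall\'ee Poussin argument
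in the form of \cite[\S~2.1]{WeilII}, where characters also need separate
treatment. The strategy of comparing invariants of bounded tensor degree before
and after reduction is that of \cite{CHT}, and the way we confine residual
characters to a finite list follows \cite[\S~6.1]{BGP}. What we believe to be new
is the pole count of Section~\ref{Sec-Irred}, together with the short passage from
Theorem~\ref{Thm-Irred} to Theorem~\ref{Thm-Main}. That passage uses neither the
smoothness theorem of \cite[Prop.~1.3]{LP} and \cite{Wintenberger} nor the
theorems of \cite{Nori}. We do not reprove the lifting theorem
\cite[Thm.~1.3]{BGP} or the adelic results of that paper.

The text is arranged as follows. Section~\ref{Sec-Notation} fixes notation, and
Section~\ref{Sec-Basic} assembles the facts on $L$-functions that we need.
Theorem~\ref{Thm-Irred} is proved in Section~\ref{Sec-Irred}.
Section~\ref{Sec-Sat} establishes part (a) of Theorem~\ref{Thm-Main}, and
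Section~\ref{Sec-Main} the remaining parts and Corollary~\ref{Cor-Semisimple}.

\section{Notation}\label{Sec-Notation}

\begin{itemize}
\item We put $q=\#\kappa$ and $d=\dim X$, and we assume $d\ge1$, as otherwise
$\Delta$ is trivial. A closed point $x$ has degree $\deg x$ over $\kappa$ and
geometric Frobenius $\Frob_x\in\Pi$.

\item The letter $\lambda$ denotes a finite place of $E$ of residue
characteristic $\ell\ne p$. We fix an embedding $E\subset\BC$ and, for each
$\lambda$, a field isomorphism $\overline E_\lambda\cong\BC$ over $E$. Algebraic
numbers thereby lie in every $\overline E_\lambda$, and a non-zero one is a unit
for almost all $\lambda$.

\item Representations are finite-dimensional and continuous. Those over
$\overline E_\lambda$ or $\overline k_\lambda$ are defined over a finite extension
of $E_\lambda$ or $k_\lambda$. We write $\one$ for the trivial representation and
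$[M:\tau]$ for the Jordan--H\"older multiplicity of an irreducible $\tau$ in $M$.
For $M$ over $\overline E_\lambda$, the \emph{reduction} $\bar M$ is the
semisimplified reduction of a stable lattice, taken over $\overline k_\lambda$. By
the Brauer--Nesbitt theorem it does not depend on the lattice.

\item An \emph{$E$-rational compatible system} is a family of representations
$W_\lambda$ of $\Pi$ over $E_\lambda$ such that, for each $x$, the characteristic
polynomial of $\Frob_x$ is a polynomial $P_x\in E[T]$ independent of $\lambda$. It
is \emph{semisimple} if every $W_\lambda$ is.

\item A representation of $\Pi$ over $\overline E_\lambda\cong\BC$ is \emph{pure of
weight} $w\in\BR$ if, for each $x$, the eigenvalues of $\Frob_x$ have absolute
value $q^{w\deg x/2}$. Only the chosen isomorphism with $\BC$ is involved.

\item For a $\lambda$-adic unit $\alpha\in\overline E_\lambda$, or for
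$\alpha\in\overline k{}_\lambda^\times$, we let $\chi_\alpha$ be the character of
$\Pi/\Delta\cong\widehat\BZ$ with $\chi_\alpha(\Frob_x)=\alpha^{\deg x}$.

\item Let $k$ be a finite field of characteristic $\ell>n$. A unipotent
$u\in\GL_n(\overline k)$ defines a homomorphism
\[\BG_a\to\GL_n,\qquad t\mapsto u^t=\sum_{i<n}\binom ti(u-1)^i=\exp(t\log u),\]
where $\exp$ and $\log$ are the truncated series. A closed subgroup
$H\subset\GL_{n,k}$ is \emph{saturated} if $u^t\in H(\overline k)$ for all
unipotent $u\in H(\overline k)$ and all $t\in\overline k$. The \emph{saturation} of
a subgroup of $\GL_n(k)$ is the smallest saturated subgroup containing it
\cite[\S~4]{Serre}.

\item A \emph{semisimple group scheme} is smooth and affine with connected
semisimple fibers.
\end{itemize}

\begin{Con}
Since $X$ is normal, passing to a dense open subset does not change the images of
$\Pi$ and $\Delta$. A finite extension of $\kappa$ preserves $\Delta$ and
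semisimplicity. We may therefore assume, and do so throughout, that \emph{$X$ is
smooth and affine and has a rational point $x_0$}.
\end{Con}

\section{Basic results on compatible systems and their $L$-functions}
\label{Sec-Basic}

We first state the results from \'etale cohomology that will be used. We then
normalize compatible systems to weight zero and prove two lemmas on their
reductions.

\subsection{Reminders on \'etale cohomology}

Let $M$ be a representation of $\Pi$ over $\overline E_\lambda$ or
$\overline k_\lambda$, and let $H^i_c(M)$ be the compactly supported cohomology of
the associated sheaf on $X_{\overline\kappa}$, with its Frobenius $F$. For both
kinds of coefficients, the trace formula
\cite[Rapport, Thm.~3.1; Fonctions $L$ mod $\ell^n$, Thm.~2.2]{SGA} reads
\begin{equation}\label{Eqn-Trace}
L(M,t):=\prod_x\det(1-t^{\deg x}\Frob_x\mid M)^{-1}
=\prod_{i=0}^{2d}\det(1-tF\mid H^i_c(M))^{(-1)^{i+1}}.
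\end{equation}
Here $H^0_c(M)=0$ because $X$ is affine, and $H_c^{2d}(M)=M_\Delta(-d)$. We define
\[\nu(M):=\text{the order of the pole of $L(M,t)$ at $t=q^{-d}$},\]
a zero being counted negatively. The Euler product shows that
$\nu(M)=\sum_\tau[M:\tau]\,\nu(\tau)$.

If $\tau$ is irreducible, then $\tau|_\Delta$ is semisimple and $\tau^\Delta$ is
$\Pi$-stable, since $\Delta$ is normal. Hence
\begin{equation}\label{Eqn-Clifford}
\text{either $\tau=\chi_\alpha$ for some $\alpha$, or $\tau|_\Delta$ has no
trivial constituent.}
\end{equation}
Accordingly $\det(1-tF\mid H_c^{2d}(\tau))$ is $1-\alpha q^dt$ or $1$, so that
\begin{equation}\label{Eqn-Top}
\det(1-tF\mid H_c^{2d}(\tau))\text{ vanishes at $t=q^{-d}$ to order $[\tau:\one]$.}
\end{equation}

The next statement is a form of Hilbert irreducibility. It concerns one place
$\lambda$ only.

\begin{Thm}[{\cite[Prop.~2.17]{Drinfeld12}}]\label{Thm-Curve}
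Given a representation $M$ of $\Pi$ over $\overline E_\lambda$ and a finite reduced
subscheme $S\subset X$, there are a smooth connected affine curve $C$ over $\kappa$
and a morphism $C\to X$ with a section over $S$, such that $\pi_1(C)$ and $\Pi$
have the same image in $\GL(M)$.
\end{Thm}

\begin{Thm}[{\cite[3.3.4 and 3.3.10; 1.5.1; 1.3.9]{WeilII}}]\label{Thm-Deligne}
Let $M$ be a representation of $\Pi$ over $\overline E_\lambda\cong\BC$.
\begin{enumerate}
\item If $M$ is pure of weight $0$, the eigenvalues of $F$ on $H^i_c(M)$ have
absolute value at most $q^{i/2}$.
\item If the characteristic polynomials of all $\Frob_x$ on $M$ are real, every
irreducible constituent of $M$ is pure.
\item If $M$ is semisimple, the Zariski closure of the image of $\Delta$ has
semisimple identity component.
\end{enumerate}
\end{Thm}

Part (b) is only required from \cite{WeilII} for curves. The general case follows
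by applying Theorem~\ref{Thm-Curve} with $S=\{x_0,x\}$ for each $x$.

\subsection{Unitary systems}

\begin{Def}
A \emph{unitary system} $U$ is a family of representations $U_\lambda$ of $\Pi$
over $\overline E_\lambda$, pure of weight $0$, such that the characteristic
polynomial of each $\Frob_x$ lies in $\overline\BQ[T]$ and is independent of
$\lambda$.
\end{Def}

Unitary systems are stable under sums, duals, tensor products, symmetric powers and
pullback. Let $\Omega(U)$ be the finite set of eigenvalues of $\Frob_{x_0}$ on $U$.
By compactness of $\Pi$, each $\alpha\in\Omega(U)$ is a unit at every $\lambda$, so
$\chi_\alpha$ is a unitary system.

\begin{Lem}\label{Lem-Twist}
For every semisimple $E$-rational compatible system $W$ there is a unitary system
$W'$ with $W'_\lambda|_\Delta\cong(W_\lambda\otimes\overline E_\lambda)|_\Delta$
for all $\lambda$.
\end{Lem}

\begin{proof}
On the $\BQ_\ell$-vector space $\bigoplus_{\mu|\ell}W_\mu$ the characteristic
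polynomial of $\Frob_x$ is $N_{E/\BQ}(P_x)\in\BQ[T]$. The scalar extension of this
space to $\overline E_\lambda$ contains $W_\lambda\otimes\overline E_\lambda$.
Theorem~\ref{Thm-Deligne}(b) therefore gives
$W_\lambda\otimes\overline E_\lambda=\bigoplus_wW_{\lambda,w}$ with
$W_{\lambda,w}$ pure of weight $w$. The eigenvalues of $\Frob_x$ on
$W_{\lambda,w}$ are the roots of $P_x$ of absolute value $q^{w\deg x/2}$, with
their multiplicities, and so they are independent of $\lambda$. For each $w$ that
occurs choose a root $\alpha_w$ of $P_{x_0}$ of absolute value $q^{w/2}$. It is a
unit at every $\lambda$, and we take
$W'_\lambda=\bigoplus_wW_{\lambda,w}\otimes\chi_{\alpha_w}^{-1}$.
\end{proof}

\begin{Lem}\label{Lem-Poles}
Let $U$ be a unitary system.
\begin{enumerate}
\item One has $\nu(U_\lambda)=[U_\lambda:\one]$, and this number is independent of
$\lambda$.
\item For almost all $\lambda$ one has $\nu(\bar U_\lambda)=[U_\lambda:\one]$, and
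in particular $\nu(\bar U_\lambda)\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\tau$ be a constituent of $U_\lambda$. By Theorem~\ref{Thm-Deligne}(a), the
determinants with $i<2d$ in the expression \eqref{Eqn-Trace} for $L(\tau,t)$ do not
vanish at $q^{-d}$. Thus $\nu(\tau)=[\tau:\one]$ by \eqref{Eqn-Top}. This proves
(a), because the series $L=L(U_\lambda,t)\in\overline\BQ[[t]]$ is independent of
$\lambda$.

The series $L$ is rational over $\BC$, hence over $\overline\BQ$. With
$e=[U_\lambda:\one]$ we can write $(1-q^dt)^e\,g\,L=f$, where
$f,g\in\overline\BQ[t]$ do not vanish at $q^{-d}$. For almost all $\lambda$ the
coefficients of $f$ and $g$ are integral and their values at $q^{-d}$ are units.
Since $L(\bar U_\lambda,t)$ is the reduction of $L$, part (b) follows.
\end{proof}

\begin{Lem}\label{Lem-Characters}
Let $X$ be a curve and $U$ a unitary system. There is a finite set $\Xi$ of
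one-dimensional unitary systems such that, for every $\lambda$, each
one-dimensional constituent of $\bar U_\lambda$ is $\bar\xi_\lambda$ for some
$\xi\in\Xi$.
\end{Lem}

\begin{proof}
Let $s$ run through the points at infinity of $X$. The
Grothendieck--Ogg--Shafarevich formula \cite[\S~2.3]{Katz} and \eqref{Eqn-Trace}
give
\[\deg L(U_\lambda,t)=\dim U_\lambda\cdot\deg L(\one,t)
+\sum_s\deg s\cdot\Sw_s(U_\lambda),\]
where the degree of a rational function is that of its numerator minus that of its
denominator. So the Swan conductors $\Sw_s(U_\lambda)$ are bounded by an integer
$b$ independent of $\lambda$. Swan conductors are non-negative, additive and
unchanged by reduction \cite[Ch.~1]{Katz}. Hence a one-dimensional constituent
$\tau$ of $\bar U_\lambda$ factors through the maximal abelian quotient $\Pi_b$ of
$\Pi$ of conductor at most $(b+1)\sum_ss$.

By class field theory \cite[Ch.~VI]{SerreCFT}, the image of $\Delta$ in $\Pi_b$ is
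finite. So is therefore the quotient $B$ of $\Pi_b$ by the closed subgroup generated
by $\Frob_{x_0}$. Now $\tau(\Frob_{x_0})$ is the reduction of some
$\alpha\in\Omega(U)$. Then $\tau\bar\chi_\alpha^{-1}$ is a character of $B$, and it
lifts to a character $\psi\colon B\to\overline\BQ{}^\times$. We let $\Xi$ be the set
of all products $\chi_\alpha\psi$.
\end{proof}

\section{Residual irreducibility}\label{Sec-Irred}

This section contains the main step. After a lemma on symmetric powers, we show
that for almost all $\lambda$ the reduction of a unitary system acquires no new
trivial constituents. Theorem~\ref{Thm-Irred} follows by applying this to
endomorphisms.

\subsection{Multiplicities in symmetric powers}

We use Serre's theorem \cite[Thm.~1]{Serre}: in characteristic $\ell$, a tensor
product of semisimple representations $A_i$ of a group is semisimple if
$\sum_i(\dim A_i-1)<\ell$.

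\begin{Lem}\label{Lem-Sym}
Let $m,N$ be positive integers with $2^N>(N+1)^{2m}$. Let $A$ be an
$m$-dimensional semisimple representation of a group over an algebraically closed
field of characteristic $\ell>Nm$, and put $R_r=\Sym^r(A\oplus A)$. If
$\tau\subset A$ is irreducible of dimension at least $2$, then
$[R_r:\tau]>[R_r:\one]$ for some $r\le N$.
\end{Lem}

\begin{proof}
For $r\le N$ the representation $R_r$ is semisimple, being a quotient of a sum of
copies of $A^{\otimes r}$. For $v\in\tau$ let $v',v''\in R_1$ be its images in the
two copies of $A$. Any two invariant elements $f,g\in R_{r-1}$ define an
equivariant map
\[\tau\to R_r,\qquad v\mapsto fv'+gv''.\]
This map is zero only for $f=g=0$. Indeed, if $v,w\in\tau$ are linearly
independent, the determinant $v'w''-v''w'$ is non-zero in the polynomial ring
$\bigoplus_rR_r$. Consequently
\[[R_r:\tau]\ge2\,[R_{r-1}:\one]\qquad(1\le r\le N).\]
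If the lemma were false, induction would give $[R_N:\one]\ge2^N$. But
$\dim R_N\le(N+1)^{2m}$.
\end{proof}

\subsection{Trivial constituents modulo $\lambda$}

\begin{Prop}\label{Prop-Trivial}
If $U$ is a unitary system, then $[\bar U_\lambda:\one]=[U_\lambda:\one]$ for
almost all $\lambda$.
\end{Prop}

\begin{proof}
Assume first that $X$ is a curve. Put $m=\dim U$, and take $N$ as in
Lemma~\ref{Lem-Sym} and $\Xi$ as in Lemma~\ref{Lem-Characters}. Discarding finitely
many $\lambda$, we may assume that $\ell>Nm$ and that the conclusion of
Lemma~\ref{Lem-Poles}(b) holds for each of the finitely many systems
\[\one,\qquad U,\qquad\xi\in\Xi,\qquad\Sym^r(U\oplus U)\quad(r\le N).\]
In particular $\nu(\one)=1$ over $\overline k_\lambda$. On an affine curve the only
denominator in \eqref{Eqn-Trace} comes from $H^2_c$. Hence by \eqref{Eqn-Top}
\begin{equation}\label{Eqn-Negative}
\nu(\sigma)\le0\quad\text{for every irreducible $\sigma\ne\one$ over
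$\overline k_\lambda$.}
\end{equation}

Suppose that some constituent $\tau$ of $\bar U_\lambda$ has $\nu(\tau)<0$. Since
$\nu(\bar\xi_\lambda)\ge0$ for all $\xi\in\Xi$, we have $\dim\tau\ge2$. Take $r$ and
$R_r$ from Lemma~\ref{Lem-Sym} with $A=\bar U_\lambda$. The representation $R_r$ has
the same Euler factors as the reduction of $\Sym^r(U_\lambda\oplus U_\lambda)$, so
$\nu(R_r)\ge0$. On the other hand, \eqref{Eqn-Negative} gives
\[\nu(R_r)=\sum_\sigma[R_r:\sigma]\,\nu(\sigma)\le[R_r:\one]-[R_r:\tau]<0.\]
This contradiction shows that $\nu(\tau)=0$ for all non-trivial constituents $\tau$
of $\bar U_\lambda$. Therefore
$[\bar U_\lambda:\one]=\nu(\bar U_\lambda)=[U_\lambda:\one]$.

For general $X$ fix a place $\mu$, and let $C\to X$ be given by
Theorem~\ref{Thm-Curve} for $M=U_\mu$ and $S=\{x_0\}$. The curve $C$ has a rational
point, so it is geometrically connected. Let $U'$ be the pullback of $U$ to $C$. By
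the case of curves, and by Lemma~\ref{Lem-Poles}(a) on $C$ and on $X$, we have for
almost all $\lambda$
\[[U_\lambda:\one]\le[\bar U_\lambda:\one]\le[\bar U'_\lambda:\one]
=[U'_\lambda:\one]=[U'_\mu:\one]=[U_\mu:\one]=[U_\lambda:\one].\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Irred}]
Take $W'$ from Lemma~\ref{Lem-Twist} and put $U=\End(W')$. Write
$W'_\lambda|_\Delta=\bigoplus_iM_i^{\oplus m_i}$ with distinct irreducible $M_i$
and $m_i\ge1$. As we are in characteristic zero, $U_\lambda|_\Delta$ is semisimple
too, so $[U_\lambda|_\Delta:\one]=\sum_im_i^2$.

By \eqref{Eqn-Clifford}, the trivial constituents of $\bar U_\lambda|_\Delta$ come
from constituents of $\bar U_\lambda$ that are characters of $\Pi/\Delta$.
Evaluation at $\Frob_{x_0}$ shows that each of these is $\bar\chi_\alpha$ for some
$\alpha\in\Omega(U)$. We apply Proposition~\ref{Prop-Trivial} to the finitely many
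systems $U\otimes\chi_\alpha^{-1}$ and find, for almost all $\lambda$,
\[\sum_{i,j}m_im_j\dim\Hom_\Delta(\bar M_i,\bar M_j)
\le[\bar U_\lambda|_\Delta:\one]
\le\sum_{\alpha\in\Omega(U)}[\bar U_\lambda:\bar\chi_\alpha]
=\sum_{\alpha\in\Omega(U)}[U_\lambda:\chi_\alpha]\le\sum_im_i^2 .\]
Hence $\dim\Hom_\Delta(\bar M_i,\bar M_j)$ is $1$ for $i=j$ and $0$ otherwise. The
$\bar M_i$ are semisimple by definition, so they are irreducible and pairwise
non-isomorphic.
\end{proof}

\section{Saturation}\label{Sec-Sat}

Smoothness and saturatedness do not depend on the compatible system. We show here
that they hold for every lattice once $\ell$ is large in terms of $n$. The proof of
smoothness is a classical proof of Cartier's theorem, with a bound on the order of
nilpotence; for other versions of that theorem in large characteristic see
\cite{MST}.

Let $K$ be a finite extension of $\BQ_\ell$ with valuation ring $\CO$ and residue
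field $k$. Let $V$ be an $n$-dimensional $K$-vector space, $\Lambda\subset V$ a
lattice, $G\subset\GL(V)$ a connected semisimple subgroup, and $\CG$ the schematic
closure of $G$ in $\GL(\Lambda)$. Then $\CG$ is a flat $\CO$-group scheme, and its
formation commutes with finite extensions of $K$.

\begin{Prop}\label{Prop-Degree}
There is a constant $c(n)\ge n$ such that, if $\ell>c(n)$, then $\CG$ is smooth
over $\CO$ and $\CG_k$ is saturated.
\end{Prop}

\begin{proof}
Since $G\subset\SL(V)$, the scheme $\CG$ is closed in the affine space
$\End(\Lambda)$. There are finitely many complex semisimple groups of dimension at
most $n^2$, and each has finitely many representations of dimension $n$. As
$\overline K\cong\BC$, the degree of the variety $G\subset\End(V)$ is thus at most
some integer $D=D(n)$. We take $c(n)=nD$.

The closure of $\CG$ in $\BP^{n^2}_\CO$ is flat, so its two fibers have the same
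dimension and degree. Every irreducible component $Y$ of $\CG_{\overline k}$ has
dimension $\dim G$, again by flatness. If $m_Y$ denotes the length of the local
ring of $\CG_{\overline k}$ at the generic point of $Y$, it follows that
\begin{equation}\label{Eqn-Degree}
\sum_Ym_Y\deg Y\le D.
\end{equation}

Let $f$ be a nilpotent function on $\CG_{\overline k}$ and $\partial$ a left
invariant derivation. In the local ring at the generic point of any $Y$ we have
$f^D=0$ by \eqref{Eqn-Degree}. Applying $\partial^D$ gives
$D!\,(\partial f)^D\in(f)$. Since $\ell>D$, the function $\partial f$ vanishes on
every $Y$, and in particular at the identity. Thus every tangent vector of
$\CG_{\overline k}$ at the identity is tangent to the smooth group
$(\CG_{\overline k})_{\mathrm{red}}$. Hence $\CG_k$ is smooth, and so is the flat
scheme $\CG$.

Now let $u\ne1$ be a unipotent element of $\CG(\overline k)$. The image of
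$t\mapsto u^t$ is an irreducible curve of degree less than $n$. If it were not
contained in $\CG_{\overline k}$, then by \eqref{Eqn-Degree} and B\'ezout's
inequality \cite[Ex.~12.3.1]{Fulton} it would meet $\CG_{\overline k}$ in at most
$nD$ points. But the intersection contains the $\ell$ distinct powers of $u$.
\end{proof}

\section{Independence of lattices and proof of the main result}\label{Sec-Main}

We keep the notation of Section~\ref{Sec-Sat}. The first subsection shows that the
conclusion of Theorem~\ref{Thm-Irred} forces stable lattices to split. The second
applies this to $\Lambda$ and to $\Lie\CG$, and completes the proof of
Theorem~\ref{Thm-Main}.

\subsection{Splitting of lattices}

We say that a semisimple representation $W$ of a profinite group $\Gamma$ over $K$
\emph{reduces well} if the distinct irreducible constituents of
$W\otimes\overline K$ have irreducible and pairwise non-isomorphic reductions.

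\begin{Lem}\label{Lem-Lattices}
Suppose that $W$ reduces well and that its constituents are absolutely irreducible.
Then every $\Gamma$-stable lattice in a subrepresentation of $W$ is a direct sum of
$\Gamma$-stable lattices in irreducible subrepresentations.
\end{Lem}

\begin{proof}
Choose stable lattices $L_i$ in the distinct constituents of $W$. The map
$\CO[\Gamma]\to\prod_i\End_\CO(L_i)$ is surjective modulo the maximal ideal of
$\CO$ by the density theorem, hence surjective by Nakayama's lemma. Its kernel
annihilates $W$. A stable lattice is therefore a finitely generated torsion-free
module over this product of matrix rings, and such a module is a direct sum of
copies of the $L_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-Semisimple}]
Semisimplicity can be checked after a finite extension of $E_\lambda$, where it
follows from Theorem~\ref{Thm-Irred} and Lemma~\ref{Lem-Lattices}. The second
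assertion then follows from the Brauer--Nesbitt theorem.
\end{proof}

\subsection{The special fiber}

We need two more standard facts. The use of the second one to control the
prime-to-$\ell$ part of a finite linear group is familiar from \cite{Nori}.

\begin{itemize}
\item If a smooth affine $\CO$-group scheme has connected reductive generic fiber,
and the identity component of its special fiber is reductive, then the special
fiber is connected. See \cite[Prop.~3.1.3]{Conrad} or \cite[Thm.~1.2(c)]{PY}.
\item There is an integer $J=J(n)$ such that every subgroup of $\GL_{n^2}(k)$ of
order prime to $\ell$ has an abelian subgroup of index at most $J$. This is
Jordan's theorem \cite[(36.13)]{CR}, since representations of such a group lift to
characteristic zero. In particular, the absolutely irreducible representations of
such a group have dimension at most $J$.
\end{itemize}

\begin{Prop}\label{Prop-Fiber}
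Let $\ell>c(n)$, let $\Gamma\subset\CG(\CO)$ be a compact subgroup that is Zariski
dense in $G$, and let $\bar\Gamma$ be its image in $\CG(k)$. Suppose that the
representation
\[W=V\oplus\End(V)\oplus\End(V)^{\otimes J}\]
of $\Gamma$ reduces well. Then $\CG$ is a semisimple group scheme and
$\bar\Gamma^\sat=\CG_k$. More precisely, $\CG_k$ is generated by the one-parameter
groups $t\mapsto u^t$ with $u\in\bar\Gamma$ unipotent.
\end{Prop}

\begin{proof}
Let $H$ be the smooth connected group generated by these one-parameter groups. By
Proposition~\ref{Prop-Degree}, $\CG$ is smooth and
$H\subset\bar\Gamma^\sat\subset\CG_k$. It remains to show that $\CG_k$ is connected
and semisimple and that $\Lie H=\Lie\CG_k$. For this we may enlarge $K$, and so we
assume that $G$ is split. By density, $\Gamma$ and $G$ have the same
subrepresentations in $W$ and the same homomorphisms between them. In particular
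Lemma~\ref{Lem-Lattices} applies.

First write $\Lambda=\bigoplus_j\Lambda_j$ as in that lemma. The semisimple group
$G$ preserves each $\Lambda_j\otimes K$, so $\CG\subset\prod_j\SL(\Lambda_j)$. The
group $\CG_{\overline k}$ acts irreducibly on each $\Lambda_j\otimes\overline k$,
because $\bar\Gamma$ does. Its unipotent radical therefore acts trivially on each
summand, and so is trivial. By the first fact above, $\CG_k$ is connected. Its
center acts on each summand by scalars of determinant one, and so is finite. Thus
$\CG_k$ is semisimple.

Next let $\Lie G=\bigoplus_i\Fg_i\subset\End(V)$ be the decomposition into simple
ideals. The $\Fg_i$ are irreducible and pairwise non-isomorphic representations of
$G$, so Lemma~\ref{Lem-Lattices} gives $\Lie\CG=\bigoplus_i\Fl_i$ with stable
lattices $\Fl_i\subset\Fg_i$. Put $\bar\Fl_i=\Fl_i\otimes k$. By smoothness,
\[\Lie\CG_k=\bigoplus_i\bar\Fl_i\subset\End(\Lambda\otimes k).\]
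Distinct summands commute with each other. By hypothesis the summands are
irreducible and pairwise non-isomorphic under $\bar\Gamma$. Since $\bar\Gamma$
normalizes $H$, the subspace $\Lie H$ is the sum of some of them.

Suppose that $\bar\Fl_i$ is not among these. For every unipotent $u\in\bar\Gamma$,
the matrix $\log u\in\Lie H$ then commutes with $\bar\Fl_i$, and hence so does $u$.
The Sylow $\ell$-subgroups of $\bar\Gamma$ consist of unipotent elements. Therefore
the image $Q$ of $\Gamma$ in $\GL(\bar\Fl_i)$ has order prime to $\ell$.

Let $\theta$ be the highest root of $\Fg_i$, and let
$M\subset\Fg_i^{\otimes J}\subset W$ be the irreducible subrepresentation of highest
weight $J\theta$. Its weights include $j\theta$ for $|j|\le J$, so $\dim M>J$. By
hypothesis the reduction of $M$ is absolutely irreducible. It is a constituent of
$\bar\Fl_i^{\otimes J}$, and thus a representation of $Q$. This contradicts the
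choice of $J$. Hence $\Lie H=\Lie\CG_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-Main}]
The groups $G^\geo_\lambda$ are connected by assumption and semisimple by
Theorem~\ref{Thm-Deligne}(c). The representations
$W_\lambda=V_\lambda\oplus\End(V_\lambda)\oplus\End(V_\lambda)^{\otimes J}$ form a
semisimple $E$-rational compatible system. By Theorem~\ref{Thm-Irred}, for almost
all $\lambda$ we have that $\ell>c(n)$ and that $W_\lambda|_\Delta$ reduces well.
Neither condition involves a lattice. For such $\lambda$ and any $\Delta$-stable
$\Lambda_\lambda$, part (a) is Proposition~\ref{Prop-Degree}, and part (c) is
Proposition~\ref{Prop-Fiber} with $\Gamma=\rho_\lambda(\Delta)$. Part (b) follows
from (c) and Corollary~\ref{Cor-Semisimple}.
\end{proof}

\end{document}
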